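# Unifying Concepts with Value and Existential Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study unification in description logics that have value restrictions and existential restrictions, but no disjunction. Unification has long been known to be decidable in $\mathcal{FL}_0$ and in $\mathcal{EL}$, which each combine conjunction with one kind of restriction. It was recently shown to be undecidable in the Boolean logic $\mathcal{ALC}$. We show that undecidability needs neither negation nor disjunction. Unification is undecidable in $\mathcal{FLE}$, the least logic containing $\mathcal{FL}_0$ and $\mathcal{EL}$, already with two roles and one constant. The same holds for $\mathcal{ALE}$, for $\mathcal{ALEN}$, and for every language in between. The proof treats a unifier as a set of traces to be synthesized, and uses one existential restriction to impose a hyperproperty on this set.

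## 1 Introduction

*Unification* in description logics [6] asks whether two concepts can be made equivalent by substituting concepts for some of their names. It was proposed for finding redundancies in knowledge bases, where one notion is often described twice at different levels of detail. For example, replacing $\mathit{Child}$ by $\mathit{Young}\sqcap\mathit{Human}$ makes the concepts

$$\exists\mathit{treats}.\mathit{Child}\sqcap\forall\mathit{treats}.\mathit{Insured},\qquad \exists\mathit{treats}.(\mathit{Young}\sqcap\mathit{Human}\sqcap\mathit{Insured})\sqcap\forall\mathit{treats}.\mathit{Insured}$$

equivalent. The reason is the law

$$\exists r.C\sqcap\forall r.D\ \sqsubseteq\ \exists r.(C\sqcap D).\tag{1}$$

With conjunction and value restrictions ($\mathcal{FL}_0$), unification is ExpTime-complete [6]. With conjunction and existential restrictions ($\mathcal{EL}$), it is NP-complete [5]. With all Boolean connectives ($\mathcal{ALC}$, or the modal logic K), it is undecidable by a recent theorem of Pawlowski [12]. Between these lie $\mathcal{FLE}$, which has conjunction and both restrictions, and its extension $\mathcal{ALE}$. In both, subsumption is NP-complete [7] and matching, the one-sided case of unification, is decidable [2]. To our knowledge, the decidability of unification has remained open for them. The result for $\mathcal{ALC}$ does not settle it, because passing to a fragment restricts both the problems and their solutions.

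Our result has a parallel in reactive synthesis. Finkbeiner, Hahn, Lukert, Stenger, and Tentrup [9] showed what happens when a specification may relate *two* traces of the system under construction. With one universal trace quantifier, synthesis is the decidable problem for LTL. With a second quantifier, universal or existential, it is undecidable.

A concept also has traces, namely the chains of restrictions that it implies, and unification asks to synthesize sets of such traces. In $\mathcal{FL}_0$, solutions are closed under union of trace sets, as are the models of a formula with one universal quantifier. An existential restriction destroys this closure. The constraint $\exists r.A_1\sqcap\exists r.A_2\sqsubseteq\exists r.Y$ is solved by $Y=A_1$ and by $Y=A_2$, but not by their conjunction, since all traces of $Y$ must share one witness.

In this paper, we use this effect to express a two-trace property, which pairs *every* trace of $Y$ with *every* step of a guessed run of a counter machine. The property first forces $Y$ to contain as many numerals as the run has steps. It then uses the numerals to check the tests of the machine. The reductions in [9] compare traces position by position, and concepts have no connective for that. Our reduction uses a construction that counts with law (1).

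**Related Work.** Baader and Narendran [6] introduced the reading of $\mathcal{FL}_0$ concepts as finite languages, which our traces extend. Their decidability result was generalized to regular role expressions in [3]; see [1] for a survey. Lemma 1 below is a form of the structural characterization of subsumption by Baader, Küsters, and Molitor [4]. Wolter and Zakharyaschev [13] used counter machines to prove undecidability for Boolean logics with a universal modality or nominals. The closest earlier result is Pawlowski's [12], which needs neither of these, but concerns a Boolean logic. We know of no earlier undecidability result for unification in a sub-Boolean fragment of $\mathcal{ALC}$.

The passage from one trace to two, and the idea of identifying the one-trace case by a syntactic collapse, have analogues in [9]. We use none of its theorems. Forcing a trace set to be closed under a successor operation is a technique from HyperLTL satisfiability [8, 10].

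## 2 Preliminaries

**Concepts.** The concepts of $\mathcal{FLE}$ are generated by

$$C ::= \top\mid N\mid C\sqcap C\mid\forall r.C\mid\exists r.C,$$

where $N$ is a concept name and $r$ is a role. The logic $\mathcal{FL}_0$ omits $\exists$, and $\mathcal{EL}$ omits $\forall$. The logic $\mathcal{ALE}$ adds $\bot$ and $\neg N$, and $\mathcal{ALEN}$ further adds $(\ge n\ r)$ and $(\le n\ r)$.

An interpretation maps names to sets of points and roles to binary relations. The concept $\forall r.C$ ($\exists r.C$) holds at a point if $C$ holds at all (some) of its $r$-successors. Number restrictions bound the number of $r$-successors. We write $C\sqsubseteq D$ if $D$ holds wherever $C$ does, in every interpretation, and $C\equiv D$ for mutual subsumption.

The *depth* of a concept is its nesting depth of restrictions. For a word $w=r_1\cdots r_n$, let $\forall w.C=\forall r_1.\cdots\forall r_n.C$. For a finite set $L$ of words, $\forall L.C$ is the conjunction of all $\forall w.C$ with $w\in L$. The empty conjunction is $\top$.

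**Unification.** Concept names are divided into *variables* and *constants*. A *unification problem* is a finite set of constraints $C\sqsubseteq D$. An *$\mathcal L$-unifier* substitutes concepts of the language $\mathcal L$ for the variables so that all constraints hold.

This is equivalent to the formulation with one equation. Indeed, $C\sqsubseteq D$ means $C\equiv C\sqcap D$, and several equations can be merged by placing them under $\forall w_1,\forall w_2,\dots$ for distinct words of equal length.

**Subsumption.** We view an $\mathcal{FLE}$ concept $C$ as a conjunction of names and restrictions. Let $C/r$ be the conjunction of all $D$ such that $\forall r.D$ is a conjunct of $C$. Put $C/\epsilon=C$ and $C/(rw)=(C/r)/w$.

**Lemma 1.** *For $\mathcal{FLE}$ concepts $C$ and $D$:*

- *(a) $C\sqsubseteq N$ iff $N$ is a conjunct of $C$.*
- *(b) $C\sqsubseteq\forall r.D$ iff $C/r\sqsubseteq D$.*
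- *(c) $C\sqsubseteq\exists r.D$ iff $C$ has a conjunct $\exists r.C'$ with $C'\sqcap C/r\sqsubseteq D$.*

*Proof.* The "if" directions are immediate, using (1) for (c). For the converse, note that every $\mathcal{FLE}$ concept is satisfiable: it holds at a point with all names and a loop for every role.

Take a new root whose names are the names among the conjuncts of $C$. For each conjunct $\exists r'.C'$, give it an $r'$-successor satisfying $C'\sqcap C/r'$. The root satisfies $C$, which proves (a). If the condition in (b) fails, add an $r$-successor that satisfies $C/r$ but not $D$. If the condition in (c) fails, choose all $r$-successors so that they violate $D$. ∎

Thus $C\sqsubseteq\forall w.D$ iff $C/w\sqsubseteq D$. The map $C\mapsto C/w$ preserves subsumption and conjunction.

**Traces.** Fix two roles $\Sigma=\{a,b\}$ and a constant $A$. A *trace* is a concept

$$\pi=Q_1r_1.\cdots Q_nr_n.e\qquad\text{with } Q_i\in\{\forall,\exists\},\ r_i\in\Sigma,\ e\in\{\top,A\}.$$

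Its *word* is $r_1\cdots r_n$. Position $i$ is *existential* if $Q_i=\exists$, and $\pi$ is *marked* if $e=A$. We call $\pi$ a *trace of $C$* if $C\sqsubseteq\pi$.

If $C\sqsubseteq D$, every trace of $D$ is a trace of $C$. By induction with Lemma 1, a trace of an $\mathcal{FLE}$ concept contains one of the symbols $A$, $\exists a$, $\exists b$ only if the concept contains that symbol.

**Lemma 2 (Splitting).** *Let $\pi$ be a trace of an $\mathcal{FLE}$ concept $C_1\sqcap C_2$. There are traces $\pi_1$ of $C_1$ and $\pi_2$ of $C_2$, with the same word as $\pi$, whose existential positions partition those of $\pi$. If $\pi$ is marked, one of them is marked.*

*Proof.* We use induction on the length of $\pi$. Length $0$ follows from Lemma 1(a). If $\pi=\forall r.\pi'$, split $\pi'$ over $C_1/r$ and $C_2/r$, and prefix both parts with $\forall r$.

If $\pi=\exists r.\pi'$, Lemma 1(c) gives a conjunct $\exists r.C'$, say of $C_1$, with $(C'\sqcap C_1/r)\sqcap C_2/r\sqsubseteq\pi'$. Split $\pi'$ over these two concepts. Prefix the first part with $\exists r$ and the second with $\forall r$. ∎

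Let $\mathit{words}(C)$ be the set of words of marked traces of $C$. By Lemmas 1 and 2, we have $\mathit{words}(\top)=\emptyset$, $\mathit{words}(A)=\{\epsilon\}$, and, for $r\in\Sigma$,

$$\mathit{words}(C\sqcap D)=\mathit{words}(C)\cup\mathit{words}(D),\qquad \mathit{words}(Qr.C)=r\cdot\mathit{words}(C).\tag{2}$$

Moreover, $C\sqsubseteq D$ implies $\mathit{words}(D)\subseteq\mathit{words}(C)$.

## 3 $\mathcal{FLE}$ Unification

In this section, we treat the decidable one-trace case and introduce a notation for recursion. Table 1 places our results among the known ones.

**Table 1.** Decidability of unification.

| Logic | Status |
|---|---|
| $\mathcal{EL}$ | NP-complete [5] |
| $\mathcal{FL}_0$ | ExpTime-complete [6] |
| $\mathcal{FLE}$, no right-hand side contains $\exists$ | ExpTime-complete (Theorem 1) |
| $\mathcal{FLE}$, one right-hand side contains $\exists$ | undecidable (Theorem 2) |
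| $\mathcal{ALE}$, $\mathcal{ALEN}$ | undecidable (Theorem 3) |
| $\mathcal{ALC}$ | undecidable [12] |

**Universal Right-Hand Sides.** Let $\mathit{collapse}(C)$ result from $C$ by replacing all outermost existential restrictions by $\top$. Then $C\sqsubseteq\mathit{collapse}(C)$. For an $\mathcal{FL}_0$ concept $D$, Lemma 1(a,b) shows that $C\sqsubseteq D$ iff $\mathit{collapse}(C)\sqsubseteq D$.

**Theorem 1.** *$\mathcal{FLE}$ unification is ExpTime-complete for problems whose right-hand sides contain no existential restriction.*

*Proof.* We show that such a problem is unifiable iff collapsing its left-hand sides gives an $\mathcal{FL}_0$-unifiable problem. The claim then follows from the ExpTime-completeness of $\mathcal{FL}_0$ unification [6].

A unifier of the collapsed problem unifies the original one, since $C\sqsubseteq\mathit{collapse}(C)$. Conversely, let $\sigma$ unify the original problem, and put $\tau(X)=\mathit{collapse}(\sigma(X))$. For each constraint $C\sqsubseteq D$ we have $\sigma(C)\sqsubseteq\sigma(D)\sqsubseteq\tau(D)$. As $\tau(D)$ is in $\mathcal{FL}_0$, it follows that $\tau(\mathit{collapse}(C))=\mathit{collapse}(\sigma(C))\sqsubseteq\tau(D)$. ∎

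**Recursive Left-Hand Sides.** Let $\Phi(V)$ be an $\mathcal{FLE}$ concept in which the auxiliary name $V$ occurs only inside restrictions. The expression $\nu V.\Phi(V)$ has the *$m$-th unfolding* $\Phi^m(\top)$. Since all constructors are monotone, $\Phi^{m+1}(\top)\sqsubseteq\Phi^m(\top)$.

A *recursive problem* may use such expressions in its left-hand sides. They may contain variables. They may also be nested, provided that an inner expression does not mention the name bound by an outer one. A *solution* is an $\mathcal{FLE}$-unifier of the problem obtained by unfolding every expression $m$ times, for some $m$. Every larger $m$ then works as well.

**Lemma 3.** *From a recursive problem one can compute an ordinary problem, with additional variables, whose $\mathcal{FLE}$-unifiers restrict exactly to the solutions. All new right-hand sides are variables.*

*Proof.* Working from the inside out, replace each $\nu V.\Phi(V)$ by a new variable $V$, and add the constraint $\Phi(V)\sqsubseteq V$. A solution extends to a unifier by mapping each $V$ to the instance of its $m$-th unfolding.

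Conversely, take a unifier. Let $C$ be the value of $V$, and let $\Psi$ be $\Phi$ with all other variables replaced by their values. Then $\Psi(C)\sqsubseteq C$, and so $\Psi^m(C)\sqsubseteq C$ for all $m$.

By induction with Lemma 1, subsumption by a concept of depth $d$ is unaffected by changing subconcepts that lie inside more than $d$ restrictions. Hence $\Psi^m(\top)\sqsubseteq C$ once $m$ exceeds the depth of $C$. By induction on the nesting, for large $m$ the instance of each unfolded expression is subsumed by the value of its variable. The original constraints follow by monotonicity. ∎

For a finite set $L$ of nonempty words, we write $\forall L^*.C$ for $\nu V.(C\sqcap\forall L.V)$. Its $m$-th unfolding is equivalent to $\forall L^{<m}.C$, where $L^{<m}=\bigcup_{i<m}L^i$.

When a solution is fixed, we write $X$ for the value of the variable $X$. Recursive expressions then stand for unfoldings that make the constraints true.

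## 4 Counting with Traces

In this section, we construct the counters used in the reduction. We abbreviate

$$\Box C=\forall a.\forall b.C,\qquad \Diamond C=\exists a.\exists b.C,$$

and call $\Diamond^jA$ the *numeral* $j$. By (1), $\Diamond C\sqcap\Box D\sqsubseteq\Diamond(C\sqcap D)$.

**Indices.** Fix a set $S\subseteq b\,\Sigma^\ell$ for some $\ell$. An *index* is a word $u\in S^*$. For $T\subseteq S$, let $\#_T(u)$ be the number of blocks of $u$ that belong to $T$. All blocks have the same length and begin with $b$. This gives the following property.

> (U) A word has at most one factorization $uw$ in which $u$ is an index and $w$ is empty or begins with $a$.

The *entry* of a concept $C$ at the index $u$ is $C_u=C/(uab)$. Taking entries preserves subsumption and conjunction. We have $(\Box C)_\epsilon=C$ and $(\forall s.C)_{su}=C_u$ for $s\in S$. All other entries of $\Box C$ and $\forall s.C$ are $\top$. We put

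$$[C]=\forall S^*.\Box C.$$

Every entry of an unfolding of $[C]$ is equivalent to $C$ or to $\top$.

**Overview.** The counter for $T$ has two main variables, $P$ and $R$. At index $u$, the variable $P$ can supply the numerals up to $\#_T(u)$, and $R$ can supply the larger ones.

An increment consists of two half-steps. Each half-step conjoins the current entry with a *helper*, which provides existential restrictions for just one role. It then keeps only consequences that also follow from a *filter*. The filter stops the helpers of successive half-steps from being combined freely. We use the expressions

$$E=\nu V.(A\sqcap\Diamond V),\qquad \Omega=\forall\Sigma^*.(A\sqcap\exists a.\top\sqcap\exists b.\top),\qquad G_r(C)=\forall\Sigma^*.\exists r.C.$$

Every $\mathcal{FLE}$ concept over $A,a,b$ follows from a sufficiently deep unfolding of $\Omega$.

**Definition 1 (Counter).** The recursive problem $\mathit{Count}(T)$ has the variables $P,P',R,R'$. For $X\in\{P,R\}$, it contains the constraints

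$$X\sqcap[H']\sqsubseteq X',\qquad [F']\sqsubseteq X',$$

$$\Box B\ \sqcap\ \forall(S\setminus T).X\ \sqcap\ \forall T.(X'\sqcap[H])\ \sqsubseteq\ X,\qquad [F]\sqsubseteq X,$$

with the following base, helpers, and filters.

| $X$ | $B$ | $H'$ | $F'$ | $H$ | $F$ |
|---|---|---|---|---|---|
| $P$ | $A$ | $G_a(\top)$ | $E$ | $G_b(A)$ | $E$ |
| $R$ | $\Omega$ | $G_b(\top)$ | $G_b(\Omega)$ | $G_a(\top)$ | $G_a(\Omega)$ |

*Example 1.* In $P$, an increment extends a trace at its far end, from $\Diamond A$ via $\Diamond\exists a.\top$ to $\Diamond\Diamond A$. In $R$, it makes two more positions existential, from $\Box\Diamond A$ via $\forall a.\exists b.\Diamond A$ to $\Diamond\Diamond A$. The trace $\Diamond A$ has no universal positions left to convert, so it is lost from $R$.

**Lemma 4.** *In every solution of $\mathit{Count}(T)$, the following hold for all indices $u$ and all $j\ge0$.*

- *(a) If $u(ab)^{j+1}\in\mathit{words}(P)$, then $j\le\#_T(u)$.*
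- *(b) If $u(ab)^{j+1}\in\mathit{words}(R)$, then $j>\#_T(u)$.*

*Proof.* Taking entries in the constraints gives $B\sqsubseteq X_\epsilon$ and, for all $u$,

$$F\sqsubseteq X_u,\qquad F'\sqsubseteq X'_u,\qquad X_u\sqcap H'\sqsubseteq X'_u,$$

$$X_u\sqsubseteq X_{su}\quad(s\in S\setminus T),\qquad X'_u\sqcap H\sqsubseteq X_{su}\quad(s\in T).$$

Consider a marked trace of $X$ with word $u(ab)^{j+1}$. It is also a trace of $[F]$. By (U), no word $vab$ with $v\in S^*$ is a proper prefix of $uab$. Thus $[F]/p$ has no existential conjunct for any proper prefix $p$ of $uab$. By Lemma 1, the trace is universal along $uab$. Hence $X_u$ has a marked trace with word $(ab)^j$.

It remains to bound the length of the marked traces of $X_u$. We prove one invariant for $P$ and one for $R$, by induction on $u$. Write $c=\#_T(u)$. The step from $u$ to $su$ with $s\notin T$ is immediate from $X_u\sqsubseteq X_{su}$, so we consider only $s\in T$.

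(a) The invariant is that *every existential position of a trace of $P_u$ is at most $2c$*.

The concept $E$ has no value restrictions. By Lemma 1, each trace of $E$ therefore consists of a prefix of $\exists a.\exists b.\exists a.\cdots$, followed either by $A$ or by a possibly empty chain of value restrictions ending in $\top$. In particular, all positions of a marked trace of $P_u$ are existential, so the invariant implies (a).

For $u=\epsilon$, the invariant follows from $A\sqsubseteq P_\epsilon$. For the step, suppose that a trace of $P'_u$ has an existential position greater than $2c+1$. Being a trace of $E$, it begins with $\Diamond^{c+1}$. Hence $\Diamond^{c+1}\top$ is a trace of $P_u\sqcap G_a(\top)$. Its position $2c+2$ carries $\exists b$, which does not occur in $G_a(\top)$. By Lemma 2, this position is existential in a trace of $P_u$, a contradiction.

Now suppose that a trace of $P_{su}$ has an existential position greater than $2c+2$. In the same way, $\Diamond^{c+1}\exists a.\top$ is a trace of $P'_u\sqcap G_b(A)$. Its position $2c+3$ carries $\exists a$, which does not occur in $G_b(A)$. So this position is existential in a trace of $P'_u$, which we have just excluded.

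(b) Let $\mathit{ex}(\pi)$ be the sequence of roles at the existential positions of $\pi$. The invariant is that *$(ab)^ca$ is a subsequence of $\mathit{ex}(\pi)$ for every marked trace $\pi$ of $R_u$*. For a trace with word $(ab)^j$, this gives $2j\ge2c+1$ and thus (b).

For every word $w$, the only possible conjunct of $G_r(\Omega)/w$ other than value restrictions is $\exists r.\Omega$. By Lemma 1, $\mathit{ex}(\pi)$ is therefore nonempty and begins with $r$ for every marked trace $\pi$ of $G_r(\Omega)$. Since $G_a(\Omega)\sqsubseteq R_\epsilon$, this proves the base case.

For the step, let $\pi$ be a marked trace of $R'_u$, and split it over $R_u$ and $G_b(\top)$. The marked part belongs to $R_u$, because $G_b(\top)$ does not contain $A$. So $(ab)^ca$ is a subsequence of $\mathit{ex}(\pi)$. By the filter $G_b(\Omega)$, the sequence $\mathit{ex}(\pi)$ begins with $b$. Hence $b(ab)^ca$ is a subsequence of it.

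Next let $\pi$ be a marked trace of $R_{su}$. Splitting it over $R'_u$ and $G_a(\top)$ shows that $b(ab)^ca$ is a subsequence of $\mathit{ex}(\pi)$. By the filter $G_a(\Omega)$, this sequence begins with $a$. Hence $(ab)^{c+1}a$ is a subsequence of it. ∎

The next lemma shows that these bounds can be attained on any finite range.

**Lemma 5.** *For every $n$, the problem $\mathit{Count}(T)$ has a solution over $A,a,b$ such that, for all $u\in S^{\le n}$,*

$$P\sqsubseteq\forall u.\Box\Diamond^jA\quad\text{for } j\le\#_T(u),\qquad R\sqsubseteq\forall u.\Box\Diamond^jA\quad\text{for }\#_T(u)<j\le n+1.$$

*Proof.* For $c\ge0$, define four concepts:

- $P(c)$ is the conjunction of all $\Diamond^jA$ with $j\le c$.
- $P'(c)$ is $P(c)\sqcap\Diamond^c\exists a.\top$.
- $R(c)$ is the conjunction of all $\Box^i\Diamond^jA$ with $j>c$ and $i+j\le n+1$.
- $R'(c)$ is the conjunction of all $\Box^i\forall a.\exists b.\Diamond^jA$ with $j>c$ and $i+j\le n$.

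For sufficiently deep unfoldings, $B\sqsubseteq X(0)$, $F\sqsubseteq X(c)$, and $F'\sqsubseteq X'(c)$ hold conjunct by conjunct. Repeated use of (1) gives

$$\Diamond^cA\sqcap G_a(\top)\sqsubseteq\Diamond^c\exists a.\top,\qquad \Diamond^c\exists a.\top\sqcap G_b(A)\sqsubseteq\Diamond^{c+1}A,$$

$$\Box^{i+1}\Diamond^jA\sqcap G_b(\top)\sqsubseteq\Box^i\forall a.\exists b.\Diamond^jA,\qquad \Box^i\forall a.\exists b.\Diamond^jA\sqcap G_a(\top)\sqsubseteq\Box^i\Diamond^{j+1}A.$$

Thus $X(c)\sqcap H'\sqsubseteq X'(c)$ and $X'(c)\sqcap H\sqsubseteq X(c+1)$.

Map $X$ to the conjunction of all $\forall u.\Box X(\#_T(u))$ with $u\in S^{\le n}$, and likewise for $X'$. By the subsumptions above, each of these finitely many conjuncts follows from the corresponding left-hand sides in Definition 1. ∎

## 5 Undecidability

**Counter Machines.** A two-counter machine $M$ has finitely many states, including an initial state $q_0$ and a final state $q_f$, and finitely many transitions. Each transition leads from one state to another and increments a counter, decrements a positive counter, or tests that a counter is zero. The machine *halts* if some computation from $q_0$, with both counters zero, reaches $q_f$. Halting is $\Sigma^0_1$-complete [11].

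We identify the transitions with the elements of a set $S\subseteq b\,\Sigma^\ell$. Let $I_i$ and $D_i$ be the sets of transitions that increment and decrement counter $i$. A decrement of counter $i$ has the *guard* $\#_{D_i}\le\#_{I_i}$. A zero test has the guard $\#_{I_i}\le\#_{D_i}$. Increments have no guard.

For a path $q_0\xrightarrow{s_1}q_1\cdots\xrightarrow{s_n}q_n$ in the transition graph, put $u_k=s_k\cdots s_1$ and $u_0=\epsilon$. After $k$ steps, counter $i$ has the value $\#_{I_i}(u_k)-\#_{D_i}(u_k)$. So the path is a computation iff $u_k$ satisfies the guard of $s_k$ for every guarded $s_k$.

**The Constraints.** The recursive problem $\Gamma_M$ contains a separate copy of $\mathit{Count}(T)$, with main variables $P^T$ and $R^T$, for each $T\in\{S,I_1,D_1,I_2,D_2\}$. It also has a variable $Y$, a variable $Z_q$ for each state, and a variable $Z_s$ for each transition. The remaining constraints are as follows.

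1. $Y\sqsubseteq A$ and $E\sqsubseteq Y$.
2. $Z_{q_0}\sqsubseteq\Diamond Y$.
3. $Z_{t_1}\sqcap\dots\sqcap Z_{t_d}\sqsubseteq Z_q$ for each state $q\neq q_f$, where $t_1,\dots,t_d$ are the transitions leaving $q$.
4. $\forall S^*.\Diamond Y\sqsubseteq Z_s$ and $Z_{q'}\sqsubseteq\forall s.Z_s$ for each transition $s$, where $q'$ is its target.
5. $(\forall S^*.Y)\sqcap(\forall S.P^S)\sqcap R^S\sqsubseteq Z_q$ for each state $q$.
6. $(\forall S^*.\Diamond\top)\sqcap R^{T}\sqcap P^{T'}\sqsubseteq\forall s.Z_s$ for each transition $s$ with guard $\#_T\le\#_{T'}$.

Constraints 2–4 move the concept $\Diamond Y$, as a whole, along a path. Constraint 5 generates the numerals, and Constraint 6 checks the guards.

**Lemma 6.** *For every solution of $\Gamma_M$, there is a path $q_0\xrightarrow{s_1}\cdots\xrightarrow{s_n}q_n=q_f$ such that*

$$Z_{q_k}\sqsubseteq\forall u_k.\Diamond Y\quad(k\le n),\qquad Z_{s_{k+1}}\sqsubseteq\forall u_k.\Diamond Y\quad(k<n).$$

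*Proof.* Constraint 2 starts the path. Suppose that $Z_{q_k}\sqsubseteq\forall u_k.\Diamond Y$ and $q_k\ne q_f$. By Constraint 3,

$$Z_{t_1}/u_k\sqcap\dots\sqcap Z_{t_d}/u_k\ \sqsubseteq\ \exists a.\exists b.Y.$$

The word $u_ka$ is not a prefix of any index, and $\Diamond Y$ has no value restriction as a conjunct. Hence $(\forall S^*.\Diamond Y)/(u_ka)\equiv\top$. The first half of Constraint 4 gives $Z_{t_i}/(u_ka)\equiv\top$ for all $i$.

By Lemma 1(c), a single $Z_{t_i}/u_k$ therefore has a conjunct $\exists a.C'$ with $C'\sqsubseteq\exists b.Y$. Put $s_{k+1}=t_i$. Then $Z_{s_{k+1}}\sqsubseteq\forall u_k.\Diamond Y$, and the second half of Constraint 4 gives $Z_{q_{k+1}}\sqsubseteq\forall u_{k+1}.\Diamond Y$.

At every stage, $Z_{q_k}/u_k$ has an existential conjunct, so the depth of $Z_{q_k}$ exceeds $k$. There are finitely many variables, each of finite depth. Thus the construction stops, and it can stop only at $q_f$. ∎

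Lemma 6 yields the two-trace property announced in the introduction:

$$\text{for all } k\le n \text{ and all } w\in\mathit{words}(Y):\qquad u_k\,ab\,w\in\mathit{words}(Z_{q_k}).\tag{3}$$

For $k\ge1$, the same holds with $\forall s_k.Z_{s_k}$ in place of $Z_{q_k}$. The path does not depend on $w$.

**Lemma 7.** *If $\Gamma_M$ has a solution, then $M$ halts.*

*Proof.* Take the path from Lemma 6. Constraint 1 gives $\epsilon\in\mathit{words}(Y)\subseteq(ab)^*$. We first show by induction that $(ab)^j\in\mathit{words}(Y)$ for all $j\le n+1$.

Suppose that $(ab)^k\in\mathit{words}(Y)$ and $k\le n$. By (3) and (2), the word $u_k(ab)^{k+1}$ belongs to $\mathit{words}(C)$ for one of the three conjuncts $C$ on the left of Constraint 5.

- If $C=R^S$, then Lemma 4(b) gives $k>\#_S(u_k)=k$, which is impossible.
- If $C=\forall S.P^S$, then the word begins with $b$. So $k\ge1$ and $u_{k-1}(ab)^{k+1}\in\mathit{words}(P^S)$. Lemma 4(a) gives $k\le k-1$, which is impossible.

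Hence $C=\forall S^*.Y$, and the word lies in $S^*\cdot\mathit{words}(Y)$. Since $\mathit{words}(Y)\subseteq(ab)^*$, property (U) yields $(ab)^{k+1}\in\mathit{words}(Y)$.

Now let $s_k$ have the guard $\#_T\le\#_{T'}$, and put $j=\#_T(u_k)$. As $j\le n$, we have $(ab)^j\in\mathit{words}(Y)$. Therefore $u_k(ab)^{j+1}\in\mathit{words}(\forall s_k.Z_{s_k})$, and this word comes from one of the conjuncts on the left of Constraint 6. The first conjunct has no marked trace, and $R^T$ is excluded by Lemma 4(b). So the word lies in $\mathit{words}(P^{T'})$, and Lemma 4(a) gives $j\le\#_{T'}(u_k)$.

All guards hold, so the path is a computation that reaches $q_f$. ∎

**Lemma 8.** *If $M$ halts, then $\Gamma_M$ has a solution over $A,a,b$.*

*Proof.* Take a halting computation of length $n$, and solve the counters by Lemma 5. Define the other values as follows.

- $Y$ is the conjunction of all $\Diamond^jA$ with $j\le n+1$.
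- $Z_q$ is the conjunction of all $\forall u_k.\Diamond Y$ with $q_k=q$.
- $Z_s$ is the conjunction of all $\forall u_k.\Diamond Y$ with $k<n$ and $s_{k+1}=s$.

For deep enough unfoldings, Constraints 1–4 hold conjunct by conjunct.

For Constraint 5, we derive $\forall u_k.\Diamond Y$ for any $k\le n$. The first conjunct on the left implies $\forall u_k.\Diamond(\Diamond^kA)$. The second implies $\forall u_k.\Box\Diamond^jA$ for $j<k$, and the third implies the same for $k<j\le n+1$. Law (1) combines these into $\forall u_k.\Diamond Y$.

For Constraint 6, we must derive $\forall u_k.\Diamond Y$ whenever $s_k=s$. The guard holds at $u_k$, so every $j\le n+1$ satisfies $j>\#_T(u_k)$ or $j\le\#_{T'}(u_k)$. Thus $R^T\sqcap P^{T'}\sqsubseteq\forall u_k.\Box Y$. The first conjunct implies $\forall u_k.\Diamond\top$, and (1) finishes the proof. ∎

**Theorem 2.** *Unification in $\mathcal{FLE}$ is $\Sigma^0_1$-complete, and hence undecidable. This holds for problems with two roles and one constant in which only one constraint, of the form $Z\sqsubseteq\exists a.\exists b.Y$, has an existential restriction on its right-hand side.*

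*Proof.* By Lemmas 7 and 8, $\Gamma_M$ has a solution iff $M$ halts. Lemma 3 turns $\Gamma_M$ into an ordinary problem $\Gamma'_M$, in which Constraint 2 is the only one with $\exists$ on the right. For the upper bound, enumerate all substitutions and check the constraints with Lemma 1. ∎

**Corollary 1.** *Unification in $\mathcal{FLE}$ is undecidable for problems with three roles and no constants.*

*Proof.* Replace $A$ in $\Gamma'_M$ by $\exists c.\top$, where $c$ is a new role. The same replacement turns unifiers of $\Gamma'_M$ into unifiers of the new problem.

For the converse, translate a concept by replacing each outermost restriction on $c$ by $A$ if it is existential, and by $\top$ otherwise. Given an interpretation, add a point $\omega$ with all names and all loops. Let the $c$-edges from old points be exactly the edges from $A$-points to $\omega$. Since $\omega$ satisfies every $\mathcal{FLE}$ concept, a concept now holds at an old point iff its translation held there before. The translation thus preserves subsumption, and maps unifiers of the new problem to unifiers of $\Gamma'_M$. ∎

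## 6 Negation and Number Restrictions

A larger language offers more substitutions, so Theorem 2 does not extend automatically. In $\mathcal{ALE}$, for instance, $V=\bot$ satisfies $A\sqcap\Diamond V\sqsubseteq V$ and disables the filter $E$. We exclude such values by additional constraints. Let

$$\Phi(V)=A\sqcap\exists a.\top\sqcap\exists b.\top\sqcap\forall\Sigma^2.V.$$

**Lemma 9.** *Let $U$ and $C$ be $\mathcal{ALEN}$ concepts with $\Phi(U)\sqsubseteq U$ and $U\sqcap\forall\Sigma.U\sqsubseteq C$. Then $C$ is equivalent to an $\mathcal{FLE}$ concept.*

*Proof.* Call $\top$, $\bot$, names, negated names, and number restrictions *leaves*. For $k\ge1$, let $\mathcal I_k$ have $k$ points, with every name true everywhere and every role connecting all pairs of points. By symmetry, a concept holds in $\mathcal I_k$ iff all its leaves do.

The leaves that hold in every $\mathcal I_k$ are $\top$, names, $(\ge0\ r)$, and $(\ge1\ r)$. All of these are expressible in $\mathcal{FLE}$. It therefore suffices to show that $U$, and hence $C$, holds in every $\mathcal I_k$.

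Suppose that $U$ fails in $\mathcal I_k$. Following its syntax tree, we find a concept $\rho=Q_1r_1.\cdots Q_nr_n.\lambda$ with $U\sqsubseteq\rho$, where the leaf $\lambda$ fails in $\mathcal I_k$. Among all such consequences of $U$, choose one with minimal $n$.

The concept $\Phi(U)$ holds at an $A$-point whose only $a$-successor and only $b$-successor have no successors. So $U$ is satisfiable, say at a point $x$. If $n\ge2$, minimality lets us choose $x$ so that it violates $Q_3r_3.\cdots Q_nr_n.\lambda$.

Take a root, $k$ middle points, and $k$ disjoint copies of the interpretation containing $x$. Let every role connect the root to all middle points, and each middle point to all copies of $x$. Make all names true at the root and the middle points.

The root satisfies $\Phi(U)$, and hence $\rho$. However, the root and the middle points satisfy the same leaves as $\mathcal I_k$, so $\rho$ fails at the root if $n\le1$. If $n\ge2$, it fails by the choice of $x$. This is a contradiction. ∎

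**Theorem 3.** *Unification is undecidable in every concept language $\mathcal L$ with $\mathcal{FLE}\subseteq\mathcal L\subseteq\mathcal{ALEN}$, already with two roles and one constant. In particular, it is undecidable in $\mathcal{ALE}$.*

*Proof.* Extend $\Gamma'_M$ by a new variable $U$, the constraint $\Phi(U)\sqsubseteq U$, and the constraints $U\sqcap\forall\Sigma.U\sqsubseteq X$ for all old variables $X$. By Lemma 9, an $\mathcal L$-unifier of the extended problem yields an $\mathcal{FLE}$-unifier of $\Gamma'_M$. So $M$ halts.

Conversely, let $M$ halt. Lemma 8 and the proof of Lemma 3 give an $\mathcal{FLE}$-unifier of $\Gamma'_M$ over $A,a,b$. Choose $m$ larger than the depth of all its values, and put $U=\Phi^m(\top)$. Then $\Phi(U)\sqsubseteq U$.

The concept $U\sqcap\forall\Sigma.U$ says that every point reachable in fewer than $2m$ steps along $a$ and $b$ satisfies $A$ and has successors for both roles. It therefore implies every $\mathcal{FLE}$ concept over $A,a,b$ of depth less than $2m$. So the remaining constraints hold as well. ∎

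## 7 Conclusion

We have shown that combining $\mathcal{FL}_0$ and $\mathcal{EL}$ makes unification undecidable, and that it stays undecidable with atomic negation and number restrictions. The boundary resembles the one in synthesis from hyperproperties. Without existential restrictions on the right, the problem collapses to the decidable one-trace case. A single constraint that ties all traces of a variable to one witness suffices for undecidability.

Our construction needs two roles and law (1). It does not settle $\mathcal{FLE}$ with a single role, or the extension of $\mathcal{EL}$ by disjunction.
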